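\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\RR}{\mathbf{R}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Decomposing PSC 4-manifolds along laminations]{Decomposing 4-manifolds with positive scalar curvature along minimal laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorem, stated by Bamler, Li and Mantoulidis, that a closed oriented 4-manifold of positive scalar curvature arises by 0- and 1-surgeries from an orbifold of positive scalar curvature with $b_1=0$ and no larger $b_2$. We simplify their cutting argument, show by example that it does not by itself give $b_1=0$, and finish by an induction on volume in one fixed metric.
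\end{abstract}

\maketitle

\section{Introduction}

Call a manifold or orbifold \emph{PSC} if it admits a metric of positive scalar curvature. The main source of such manifolds is surgery.

\begin{theo}[\cite{SY,GL}]
Surgery in codimension at least $3$ turns a PSC manifold into a PSC manifold.
\end{theo}

In dimension $3$, the work of Schoen--Yau, Gromov--Lawson and Perelman provides a converse.

\begin{theo}[\cite{Per}]\label{theo:3d}
A closed, connected, oriented PSC $3$-manifold is a connected sum of spherical space forms $\SS^3/\Gamma$ and copies of $\SS^1\times\SS^2$.
\end{theo}

This paper proves the following partial converse in dimension $4$, which is the main theorem of Bamler--Li--Mantoulidis \cite{BLM}.

\begin{theo}\label{theo:main}
Let $M$ be a closed, oriented PSC $4$-manifold. There is a closed, oriented, possibly disconnected PSC $4$-orbifold $M'$ with isolated singularities, with $b_1(M')=0$ and $b_2(M')\le b_2(M)$, from which $M$ is obtained by $0$- and $1$-surgeries. The $1$-surgeries take place in the regular part, while the $0$-surgeries may take place at orbifold points.
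\end{theo}

Betti numbers are those of the underlying space. A $0$-surgery at two points modeled on $\RR^4/\Gamma$ joins them by a neck $(\SS^3/\Gamma)\times[0,1]$.

The argument of \cite{BLM} (we refer to the arXiv version) cuts $M$ along a closed stable minimal hypersurface and caps off the result. That argument is incomplete: for $M=T^2\times\SS^2$ it returns $\SS^1\times\SS^3$, which has $b_1=1$. We know of no other proof in the literature. Section~\ref{sec:warmup} replaces their argument by a simpler one, which needs neither model metrics nor warped collars. The rest of the paper supplies the missing step. With that step included, our proof is longer than the incomplete one.

Here is the plan. Fix a metric of positive scalar curvature on $M$, and consider regions bounded by area-minimizing hypersurfaces that need not be compact. Such a region, or \emph{gap}, consists of a compact \emph{core} and a thin product. The core can be capped off to a PSC orbifold (Lemma~\ref{lemm:core}). If it has $b_1=0$, we stop. Otherwise we find a new minimizing hypersurface, which may spiral toward the boundary but passes through a point at a definite depth (Lemma~\ref{lemm:cut}). By volume, this can happen only a bounded number of times in succession.

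Many of the ideas have precedents. The surgeries in Lemma~\ref{lemm:surgery} are those of \cite{BLM}. Conformal gluing is due to Akutagawa--Botvinnik \cite{AB}; Kazaras \cite{Kaz} used it to cap off PSC $4$-manifolds, and a footnote in \cite{BLM} mentions this route. The spiraling hypersurfaces are modeled on Gabai's finite depth foliations \cite{Gab} and Bangert's heteroclinic minimizers \cite{Ban}, and we find them with a renormalized functional, as in \cite{RS}. Cores come from foliation theory \cite{Dip}, and the volume count is an analog of Kneser--Haken finiteness. Lemma~\ref{lemm:spheres} uses the $\mu$-bubbles of \cite{Gro,CL2}.

\medskip
\textit{Organization of the paper}. Section~\ref{sec:warmup} treats a single cut, and Section~\ref{sec:digression} explains why more is needed. Theorem~\ref{theo:main} is proved in Section~\ref{sec:main}. Four technical lemmas are proved in the appendix.

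\section{Warmup: cutting and capping once}\label{sec:warmup}

Manifolds are oriented and may be disconnected. We write $X|T$ for $X$ cut open along $T$, and we round corners in topological statements.

For closed oriented $4$-orbifolds with isolated singularities, write $N\preceq X$ if $X$ is obtained from $N$ by surgeries as in Theorem~\ref{theo:main}. Then $b_2(N)\le b_2(X)$. Indeed, a $0$-surgery preserves $b_2$ by Mayer--Vietoris, while a $1$-surgery raises $\chi=2b_0-2b_1+b_2$ by $2$ and lowers $b_1$ by at most $1$. Call $X$ \emph{decomposable} if $N\preceq X$ for some PSC $N$ with $b_1(N)=0$. Our task is to show that $M$ is decomposable.

Let $P$ be a compact $3$-manifold whose boundary, if any, consists of spheres. A \emph{complete system} in $P$ is a finite family of disjoint interior spheres cutting $P$ into spherical space forms with balls removed. Call $P$ \emph{admissible} if it has one. Closed PSC $3$-manifolds are admissible by Theorem~\ref{theo:3d}. By uniqueness of the prime decomposition, for any finite family $\cS$ of disjoint interior spheres, $P$ is admissible if and only if $P|\cS$ is.

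Let $A$ be a compact $4$-manifold with admissible boundary. Attach $3$-handles along a complete system in $\partial A$, and then attach a cone $B^4/\Gamma$ to each new boundary component. Call the result $\widehat A$. Neither operation changes $b_1$, so
\begin{equation}\label{eq:b1}
b_1(\widehat A)=b_1(A).
\end{equation}

\begin{lemm}[cf.\ \cite{LP}]\label{lemm:unique}
Up to diffeomorphism, $\widehat A$ depends only on $A$.
\end{lemm}

\begin{proof}
Diffeomorphic spherical space forms are isometric, and every diffeomorphism of one is isotopic to an isometry \cite{McC}. So the attaching maps of the cones do not matter. Adding a disjoint sphere to a complete system does not matter either: the sphere bounds a ball in one of the space forms, so it contributes a canceling pair of a $3$-handle and a $4$-handle.

Let $\cS,\cS'$ be transverse complete systems. If they are disjoint, compare both with their union. Otherwise an innermost disk $D\subset\cS'$ meets $\cS$ only in $\partial D$, which lies on some $S\in\cS$. Surgery of $S$ along $D$ gives spheres $S_1,S_2$, disjoint from $\cS$, that cobound a thrice-punctured $3$-sphere with $S$. Add $S_1,S_2$ to $\cS$ and then delete $S$. The system stays complete and meets $\cS'$ in fewer circles, so we conclude by induction.
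\end{proof}

\begin{lemm}[Surgery lemma]\label{lemm:surgery}
If $T\subset A$ is a properly embedded admissible hypersurface, then $\widehat{A|T}\preceq\widehat A$.
\end{lemm}

\begin{proof}
Build $\widehat A$ from a complete system containing $\partial T$. The central $3$-disks of the handles close up $T$ to a closed admissible hypersurface $T'$. Each sphere of a complete system in $T'$ has a neighborhood $\SS^2\times B^2$ that meets $T'$ in $\SS^2$ times a diameter. Replace it by $B^3\times\SS^1$. This turns $T'$ into a union of space forms; cut along them and cone off both sides. The first operation is undone by $1$-surgeries and the second by $0$-surgeries.

The result is $\widehat A|T'$ with $3$-handles (the halves of the $B^3\times\SS^1$) and cones attached. In turn, $\widehat A|T'$ is $A|T$ with $3$-handles and cones attached. So the result is $\widehat{A|T}$.
\end{proof}

For a compact Riemannian manifold or orbifold $X$ of dimension $n\ge3$, put
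\[
Q_X(f)=\int_X\Big(\tfrac{4(n-1)}{n-2}|\nabla f|^2+Rf^2\Big)+2\int_{\partial X}Hf^2 ,
\]
where the mean curvature $H$ is positive for a Euclidean ball. Call $X$ \emph{positive} if $Q_X$ is positive definite. This condition is conformally invariant. For closed $X$, it says that some conformal metric has $R>0$. The next lemma is proved in the appendix.

\begin{lemm}[Gluing lemma, cf.\ \cite{AB}]\label{lemm:glue}
If $X_1$ and $X_2$ are positive and have isometric smooth boundaries, then $X_1\cup_\partial X_2$ is PSC.
\end{lemm}

\begin{lemm}[Capping lemma]\label{lemm:cap}
If a compact Riemannian $4$-manifold $A$ and its boundary are both positive, then $\widehat A$ is PSC.
\end{lemm}

\begin{proof}
After a conformal change on $A$, the boundary metric $\sigma$ has $R>0$. The cap $\widehat A\setminus\Int A$ consists of cones with $1$-handles attached. It has a metric with $R>0$ that is a product near its boundary $(\partial A,\sigma')$. Indeed, the cones have rotationally symmetric such metrics, and such metrics extend over traces of surgeries of codimension at least $3$ \cite{Gaj}.

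By Marques \cite{Mar}, any two metrics with $R>0$ on a closed orientable $3$-manifold are, after pulling one back by a diffeomorphism, joined by a path of such metrics. A path yields a metric with $R>0$ on a cylinder that is a product near both ends \cite{GL}. By Lemma~\ref{lemm:unique} the diffeomorphism does not affect $\widehat A$. So we may take $\sigma'=\sigma$ and apply Lemma~\ref{lemm:glue}.
\end{proof}

On a two-sided minimal hypersurface $Y\subset(M,g)$, the Gauss equation gives $2q\ge R_g-R_Y$, where $q=\Ric(\nu,\nu)+|\II|^2$. If $Y$ is stable, it follows that
\begin{equation}\label{eq:stable}
\int_Y\big(2|\nabla f|^2+R_Yf^2\big)\ge\int_YR_gf^2\qquad\text{for all }f\in C_c^\infty(Y).
\end{equation}

\begin{theo}\label{theo:once}
If $\Sigma$ is a closed, embedded, two-sided, stable minimal hypersurface in a closed $4$-manifold $(M,g)$ with $R_g>0$, then $\widehat{M|\Sigma}$ is PSC and $\widehat{M|\Sigma}\preceq M$.
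\end{theo}

\begin{proof}
The manifold $M|\Sigma$ is positive since $R>0$ and $H=0$, and $\Sigma$ is positive by \eqref{eq:stable}. Apply Lemmas~\ref{lemm:cap} and~\ref{lemm:surgery}.
\end{proof}

\section{A Digression: one cut is not enough}\label{sec:digression}

Nothing later depends on this section. The orbifold constructed in \cite{BLM} is $\widehat{M|\Sigma}$, where $\Sigma$ is chosen so that $\breve M=M|\Sigma$ is connected and $H_3(\partial\breve M)\to H_3(\breve M)$ is onto. Step~I of that proof asserts that this map stays onto when the $3$-handles are attached, and $b_1=0$ is deduced from the assertion.

Take $M=\SS^1\times\SS^1\times\SS^2$ with the product metric, and $\Sigma=\{\mathrm{pt}\}\times\SS^1\times\SS^2$. Then $\breve M=[0,1]\times\SS^1\times\SS^2$ has the required properties. Attaching the two $3$-handles gives $\SS^1\times\SS^3$ minus two balls. Here $H_3=\ZZ^2$, but the boundary spans a subgroup of rank one. The final orbifold is $\SS^1\times\SS^3$, as \eqref{eq:b1} predicts.

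In this example a second cut succeeds. In general, for connected nonseparating $\Sigma$ with push-offs $i_\pm:H_1(\Sigma)\to H_1(\breve M)$, Mayer--Vietoris gives
\[
b_1\big(\widehat{M|\Sigma}\big)=b_1(M)-1+\rank(i_+-i_-).
\]
Nothing in the construction controls the last term, so induction on $b_1$ does not show that repeated cutting stops. We will instead make all the cuts in the original metric, where volume can be used.

\section{Main Theorem: decomposition along a lamination}\label{sec:main}

We may assume that $M$ is connected. Fix a metric $g$ with $R_g\ge1$. \emph{From now on, constants depend only on $(M,g)$.}

A \emph{leaf} is a connected, complete, two-sided, stable minimal hypersurface without boundary, immersed in $M$. Coverings of leaves are leaves \cite{FCS}. By Chodosh--Li \cite[Theorem~3]{CL1}, all leaves satisfy one bound $|\II|\le C$. Hence they have uniformly bounded geometry.

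Let $W$ be a complete Riemannian $4$-manifold with minimal boundary, whose boundary components are divided into two families $\partial_+W$ and $\partial_-W$. Attach exterior collars to both. For $E\subset W$, let $\Sigma(E)$ be the boundary of the union of $E$ and the collar on $\partial_+W$. Locally, its area is
\begin{equation}\label{eq:area}
\int_{\Int W}|D1_E|+\int_{\partial_-W}1_E+\int_{\partial_+W}(1-1_E).
\end{equation}
Call $E$ \emph{minimizing} if no compactly supported change of $E$ within $W$ lowers this area. We use two standard consequences of the theory of almost minimizing boundaries \cite{Tam,Mag} and the strong maximum principle.
\begin{itemize}
\item If $E$ is minimizing, then $\Sigma(E)$ is smooth and properly embedded. Each of its components is a component of $\partial W$ or a stable minimal hypersurface in $\Int W$. For nested minimizing sets, two such components are equal or disjoint.
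\item Sets that minimize up to additive errors tending to $0$ subconverge in $L^1_{\rm loc}$ to a minimizing set. If they minimize exactly, their boundaries also converge locally in the Hausdorff sense.
\end{itemize}

\begin{defi}[Gaps]
A \emph{gap} is a connected $W$ as above, with a local isometry $W\to M$ that is injective on $\Int W$, such that the components of $\partial W$ are leaves and both $\emptyset$ and $W$ are minimizing. A \emph{subdivision} of $W$ is a union of leaves $\Sigma$, properly embedded in $\Int W$ and possibly empty, such that each component of $\Int W\setminus\Sigma$ is the interior of a gap.
\end{defi}

Thus $M$ is a gap. A subdivision may accumulate on $\partial W$. We regard $\Int W$ as a subset of $M$ and write $d$ for the distance to $\partial W$, with $d=\infty$ if $W=M$. This equals the distance in $M$ to $M\setminus\Int W$, so $\{d\ge\delta\}$ is compact for each $\delta>0$.

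\begin{lemm}[Hypersurface preparation lemma]\label{lemm:cut}
Let $W$ be a gap. Suppose that $\theta:W\to\RR/\ZZ$ is smooth, is constant outside a compact set, and has nonzero degree on a loop $\gamma\subset\{d\ge\delta\}$. Then there is a point $p$ with $d(p)\ge\delta/2$ such that, by subdividing $W$ and then subdividing the resulting gaps, we obtain gaps whose interiors all miss $p$.
\end{lemm}

\begin{proof}
We may assume that $0$ is a regular value of $\theta$ and of $\theta|_{\partial W}$. Let $\pi:\widetilde W\to W$ be the pullback of $\RR\to\RR/\ZZ$ by $\theta$. It has a function $\tilde\theta$ lifting $\theta$ and a deck transformation $\tau$ with $\tilde\theta\circ\tau=\tilde\theta+1$. Put $v_0=\lfloor\tilde\theta\rfloor$. For bounded, compactly supported $\xi\in BV(W;\ZZ)$, put $v=v_0+\xi\circ\pi$ and
\[
J(v)=\int_{\Int W}|Dv|+\int_{\partial_-W}\xi-\int_{\partial_+W}\xi ,
\]
noting that $|Dv|$ descends to $W$. Since $\emptyset$ and $W$ are minimizing, the coarea formula gives $\int_{\Int W}|D\xi|+\int_{\partial_-W}\xi-\int_{\partial_+W}\xi\ge0$. Hence $J\ge-\int_{\Int W}|Dv_0|>-\infty$.

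Choose $v_j$ with $J(v_j)\le\inf J+1/j$. For any integer $k_j$, the set $E_j=\{v_j\ge k_j\}$ minimizes in $\widetilde W$ up to an error $1/j$. Indeed, if a competitor $F$ lowers \eqref{eq:area} by $c$, then
\[
v'=v_j+\sum_{k\in\ZZ}\big(1_{\tau^kF}-1_{\tau^kE_j}\big)
\]
has $J(v')\le J(v_j)-c$, because $|Dv_j|=\sum_k|D1_{\tau^kE_j}|$ and $|Dv'|\le\sum_k|D1_{\tau^kF}|$.

Fix a ball $B\subset\widetilde W$ of radius $\delta/2$ centered over $\gamma$. Take the largest $k_j$ for which $E_j$ fills at least half of $B$. A subsequence converges to a minimizing set $E$ with $\tau E\subset E$, such that $E$ fills at least half of $B$ and at most half of $\tau^{-m}B$ for every $m\ge1$. A lift of $\gamma$ joins $B$ to one of these translates. So $\pi(\Sigma(E))$ contains a point $p$ within $\delta/2$ of $\gamma$.

The sets $E^-=\bigcap_k\tau^kE$ and $E^+=\bigcup_k\tau^kE$ are minimizing and $\tau$-invariant. Their images in $W$ are minimizing too. Otherwise, lifting an improvement by $c>0$ over $n$ consecutive periods would save $nc$, at a cost independent of $n$.

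Suppose that $E_1\subset E_2$ are minimizing in $W$ or in $\widetilde W$, and that the open region between them injects into $W$. Then the closure $W'$ of each component of that region is a gap, with $\partial_+W'\subset\Sigma(E_1)$ and $\partial_-W'\subset\Sigma(E_2)$: an improvement of $\emptyset$ or $W'$ would improve $E_1$ or $E_2$. Applying this to $\emptyset\subset\pi(E^-)\subset\pi(E^+)\subset W$ gives the first subdivision.

As $k\to\pm\infty$, we have $\Sigma(\tau^kE)\to\Sigma(E^\mp)$. So these hypersurfaces form a locally finite family in the open region between $E^-$ and $E^+$. There they descend to a properly embedded union of leaves, whose complement is the injective image of the region between $\tau E$ and $E$. This gives the second subdivision. The interiors of the final gaps miss $\pi(\Sigma(E))$.
\end{proof}

The next three lemmas describe the shape of a gap, and are proved in the appendix. For $x\in\partial W$, let $w(x)\in(0,\infty]$ be the time at which the inward normal geodesic from $x$ first returns to $\partial W$.

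\begin{lemm}[Thin part]\label{lemm:thin}
There are constants $\eps,r_0,C_k>0$ such that the following hold in every gap $W$.
\begin{enumerate}
\item[(a)] The set $L=\{x\in\partial_-W:w(x)<\eps\}$ is open, and $|\nabla^kw|\le C_kw$ on it. The normal segments of length $w(x)$ from points $x\in L$, called \emph{fibers}, end on $\partial_+W$. They fill an open subset $L\times[0,1]$ of $W$.
\item[(b)] Where a leaf in $\Int W$ comes within $\eps$ of $\partial W$, it is the normal graph, over an $r_0$-ball in $\partial W$, of a function $\zeta>0$ with $|\nabla\zeta|\le C_1\zeta$.
\item[(c)] For $0<\eta\le\eps$, the complement $W_\eta$ of the fibers shorter than $\eta$ is compact. It can be deformed within $W$ into $\{d\ge\eta/10\}$.
\end{enumerate}
\end{lemm}

\begin{lemm}[Sphere preparation lemma]\label{lemm:spheres}
There is a constant $\ell$ with the following property. Let $Y$ be a disjoint union of leaves and $K\subset Y$ compact. Then $K$ lies in the interior of a compact smooth domain $\Omega$, contained in the $\ell$-neighborhood of $K$, such that $\partial\Omega$ consists of spheres and
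\begin{equation}\label{eq:robin}
Q_\Omega(f)\ge\int_\Omega\big(4|\nabla f|^2+\tfrac12f^2\big).
\end{equation}
The second fundamental form of $\partial\Omega$ and its derivatives are uniformly bounded, and $\partial\Omega$ has a tubular neighborhood of uniform width.
\end{lemm}

By Lemma~\ref{lemm:glue}, the double of $\Omega$ is PSC. Hence \emph{every compact domain with spherical boundary in a leaf is admissible}.

\begin{defi}[Cores]
Let $\Omega\subset\partial_-W$ be a compact domain with spherical boundary whose interior contains $\partial_-W\cap\{w\ge\eps/2\}$. Deleting from $W$ the fibers over $\partial_-W\setminus\Omega$ leaves a \emph{core} $A$. The fibers over a component of $\partial\Omega$ form a \emph{wall} $\SS^2\times[0,1]$ of $A$.
\end{defi}

By the two lemmas, cores are compact and every compact subset of $W$ lies in one. The boundary of a core consists of walls and of domains in leaves, so it is admissible. Call $W$ \emph{good} if it has a core $A$, possibly empty, with $\widehat A$ decomposable. The only core of $M$ is $M$, so we must show that $M$ is good.

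\begin{lemm}[Core preparation lemma]\label{lemm:core}
There is a constant $\delta>0$ such that every gap $W$ has a core $A$ for which $\widehat A$ is PSC, and which can be deformed within $W$ into $\{d\ge\delta\}$.
\end{lemm}

\begin{lemm}\label{lemm:inherit}
If all the gaps produced by a subdivision $\Sigma$ of $W$ are good, then $W$ is good.
\end{lemm}

\begin{proof}
\textbf{Step I}. In any gap, suppose that a core $A$ contains a neighborhood of a core $A_0$ with $\widehat{A_0}$ decomposable. We claim that $\widehat A$ is decomposable. Cutting $A$ along the walls of $A_0$ leaves $A_0$ and a product $P\times[0,1]$ with $P$ admissible. Cut the product along $\cS\times[0,1]$, where $\cS$ is a complete system in $P$. Each piece caps off to a suspension $\SS^4/\Gamma$, which is PSC and has $b_1=0$. The claim follows from Lemma~\ref{lemm:surgery}.

\textbf{Step II}. Only finitely many of the new gaps contain a ball of radius $\eps/20$ in their interior. In each of these, choose a core that caps off to a decomposable orbifold. In the others choose the empty set, which is a core by Lemma~\ref{lemm:thin}(c). Let $K\subset W$ be the image of the closed unit neighborhoods of the chosen cores, each taken in its own gap. Choose a core $A$ of $W$ that contains a neighborhood of $K$ and has very short walls. By Lemma~\ref{lemm:thin}(b), $\Sigma$ meets each wall in spheres that are sections of its fibration.

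We now trim $A$ to make its intersection with $\Sigma$ compact. By Lemma~\ref{lemm:thin}(b), the set $Y\subset\partial W$ on which $\Sigma$ accumulates is open and closed in $\partial W$. It is disjoint from $K$. Near $A\cap Y$, fix a field of almost normal arcs that agree with the fibers near the walls. Cut $A\cap Y$ along a complete system into pieces $P_i$.

By Lemma~\ref{lemm:thin}(b), a sheet of $\Sigma$ close enough to $P_i$ continues as a graph over the universal cover of $P_i$, which is compact. The finite group $\pi_1(P_i)$ preserves the order of the sheets, so this is in fact a graph over $P_i$. For each $i$, choose such a graph very close to $P_i$ and delete from $A$ the product region under it. The remainder $A^*$ contains $K$ and is diffeomorphic to $A$, since we have removed a collar of piecewise varying height. Its boundary consists of domains in leaves and of cylinders $\SS^2\times[0,1]$. The cylinders lie in the old walls or over the spheres of the system.

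\textbf{Step III}. The closure $T$ of $\Sigma\cap\Int A^*$ is compact and is bounded by spheres in these cylinders. So $T$ is admissible, and $\widehat{A^*|T}\preceq\widehat A$ by Lemma~\ref{lemm:surgery}.

Let $A'$ be the part of $A^*|T$ in one new gap $W'$. Its frontier in $W'$ consists of cylinders $\SS^2\times[0,1]$, ruled by arcs that are as short and as nearly normal to $\partial W'$ as we please. Linear interpolation between the direction field of these arcs and that of the fibers of $W'$ isotopes the cylinders to walls. Thus $A'$ is isotopic to a core containing a neighborhood of the core chosen in $W'$. By Step~I, each $\widehat{A'}$ is decomposable. Hence so is $\widehat A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $\delta$ from Lemma~\ref{lemm:core}, and let $v>0$ be the least volume of a ball of radius $\delta/4$ in $M$. For a gap $W$, put $\mu(W)=\vol\{d\ge\delta/4\}$.

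Suppose that $W$ is not good, and let $A$ be the core given by Lemma~\ref{lemm:core}. Since $\widehat A$ is PSC but not decomposable, \eqref{eq:b1} gives $b_1(A)>0$. So some map $\theta:A\to\RR/\ZZ$ has nonzero degree on a loop. The walls are simply connected, so we may make $\theta$ constant near them and extend it by that constant to $W$. The loop is homotopic into $\{d\ge\delta\}$, so Lemma~\ref{lemm:cut} applies.

By Lemma~\ref{lemm:inherit}, used twice, one of the resulting gaps $W'$ is not good. Its interior lies in $\Int W\setminus\{p\}$, where $d(p)\ge\delta/2$. Hence every point counted in $\mu(W')$ is counted in $\mu(W)$, while the ball of radius $\delta/4$ about $p$ is counted only in $\mu(W)$. Therefore
\[
0\le\mu(W')\le\mu(W)-v .
\]
This cannot be repeated indefinitely. So every gap is good, and in particular $M$ is decomposable.
\end{proof}

\appendix

\section{Technical lemmas}

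\begin{proof}[Proof of Lemma~\ref{lemm:glue}]
It suffices to make each $X=X_i$ a product near its boundary, keeping the boundary metric and positivity. The glued metric is then smooth, and its form $Q$ is the sum of the two forms.

Near $\partial X$ the metric is $dr^2+\sigma_r$. Fix a smooth $\beta:[0,1]\to[0,1]$ that vanishes near $0$ and is the identity near $1$. For $r\le t$, replace $\sigma_r$ by $\sigma_{t\beta(r/t)}$. For either metric, let $m$ be the $r$-derivative of the logarithm of the volume element. Uniformly in $t$, we have $m=O(1)$ and $R=-2\partial_rm+O(1)$. Also $H=-m$ at $r=0$. Integration by parts gives
\[
\int_{r<t}Rf^2+2\int_{\partial X}Hf^2=-2\int_{r=t}mf^2+O\Big(\int_{r<t}|f||\nabla f|+f^2\Big).
\]
The two metrics agree near $r=t$ and differ by $O(t)$, and $\int_{r<t}f^2=O(t)\|f\|_{H^1}^2$. So $Q_X$ changes by $O(\sqrt t)\|f\|_{H^1}^2$, with constants depending on $X$. A positive $Q_X$ is coercive on $H^1$, so it stays positive for small $t$.
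\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:thin}]
The image of $\partial W$ in $M$ misses $\Int W$. So a boundary leaf has no transverse intersection with a boundary leaf or with a leaf in $\Int W$. Suppose that the normal geodesic from $x\in\partial W$ meets such a leaf at a time in $(0,\eps)$, where $\eps\ll r_0\ll1$. By the curvature bound the two sheets are nearly parallel, since otherwise they would cross. So the second is the graph of a function $\zeta$ over $B_{2r_0}(x)$.

Both sheets are minimal, so $\zeta$ solves a linear elliptic equation with uniformly controlled coefficients. It is positive, because at a zero nearest to $x$ the Hopf lemma would give a transverse intersection. The Harnack and Schauder estimates now give $|\nabla^k\zeta|\le C_k\zeta$ on $B_{r_0}(x)$. This proves (b).

If $w(x)<\eps$, apply this to the first boundary sheet that the geodesic meets. No boundary sheet enters the slab $\{0<r<\zeta\}$ over $B_{r_0}(x)$, as it would continue as a graph in the slab and meet the geodesic earlier. So the slab lies in $W$, and $w=\zeta$ on $B_{r_0}(x)$. The two faces of the slab have opposite signs. Otherwise, as its side has area $O(\eps)$, adding it to $\emptyset$ or removing it from $W$ would lower \eqref{eq:area}. A fiber meeting the fiber from $x$ starts in the bottom of this slab, where normal coordinates are injective. This proves (a).

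For (c), let $p\in W_\eta$ have $d(p)\le\eta/10$, and let $x\in\partial W$ be a nearest point. Then $w(x)\ge\eta/2$, since otherwise the slab at $x$ would contain a fiber through $p$ shorter than $\eta$. By the gradient bound, $w\ge\eta/3$ on $B_\eta(x)$. So $B_\eta(x)\times[0,\eta/3)$ is a normal coordinate box in $W$, and $d$ equals the normal coordinate near $\{x\}\times[0,\eta/10]$. Thus the flow of $\nabla d$ moves all such $p$ continuously to $\{d=\eta/10\}$. In particular, the closed set $W_\eta$ lies within bounded distance of a compact set, so it is compact.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:spheres}]
On each leaf, stability gives $u>0$ with $\Delta u+qu=-\lambda u$. Here $\lambda\in[0,C]$ is the first eigenvalue if the leaf is compact, and $\lambda=0$ otherwise \cite{FCS}. Thus
\[
R_Y-2u^{-1}\Delta u\ge1 .
\]
By the Harnack and Schauder estimates, all derivatives of $\psi=\log u$ are uniformly bounded.

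Fix a small uniform radius $r_1$. On any $r_1$-ball $B$, with radial coordinate $\rho$, the field $X=\rho\nabla\rho/r_1$ satisfies $\operatorname{div}(uX)<\Lambda u$ for a uniform $\Lambda$. For a large uniform $\ell$, there is a smooth function $h$ with uniformly bounded derivatives such that $|\nabla h|\le\frac14$, $h=\Lambda$ within distance $1$ of $K$, and $h=-\Lambda$ beyond distance $\ell-1$. Let $\Omega$ minimize
\[
\int_{\partial\Omega}u-\int_\Omega hu
\]
among sets of finite perimeter within distance $\ell+1$ of $K$.

Apply the divergence theorem to $uX$ on $B\setminus\Omega$ or on $B\cap\Omega$. It shows that adding a ball on which $h=\Lambda$, or removing one on which $h=-\Lambda$, lowers the functional unless it changes nothing. So $\Omega$ contains a neighborhood of $K$ and lies within distance $\ell$ of $K$. It is therefore an unconstrained local minimizer. Interior regularity theory in dimension $3$ gives the smoothness of $S=\partial\Omega$ and the stated uniform bounds.

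Let $\nu$ be the outward normal of $S$ in $Y$. The first variation gives $H=h-\psi_\nu$, and the second gives
\[
\int_Su\Big(|\nabla\varphi|^2-\big(\Ric_Y(\nu,\nu)+|\II|^2-\nabla^2\psi(\nu,\nu)+h_\nu\big)\varphi^2\Big)\ge0 .
\]
Take $\varphi=u^{-1/2}$ on one component $S_0$ and $\varphi=0$ on the others, and substitute
\begin{align*}
2\Ric_Y(\nu,\nu)&=R_Y-R_S+H^2-|\II|^2,\\
\nabla^2\psi(\nu,\nu)&=u^{-1}\Delta u-|\nabla\psi|^2-\Delta_S\psi-H\psi_\nu .
\end{align*}
Since $H^2+2H\psi_\nu+2\psi_\nu^2\ge0$, we get $\int_{S_0}R_S\ge\int_{S_0}(1+2h_\nu)>0$. So $S_0$ is a sphere.

To prove \eqref{eq:robin}, put $V=2\nabla f-f\nabla\psi$ and $h_-=\max(-h,0)$. The divergence theorem, applied to $f^2\nabla\psi$, gives
\[
Q_\Omega(f)\ge\int_\Omega\big(4|\nabla f|^2+|V|^2+f^2\big)-2\int_Sh_-f^2 .
\]
For Lipschitz $\xi\ge0$, compare $\Omega$ with $\Omega\setminus\{\xi>t\}$ and integrate in $t$. This yields $\int_Su\xi\le\int_\Omega u(|\nabla\xi|+h\xi)$. With $\xi=h_-f^2/u$, it becomes
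\[
2\int_Sh_-f^2\le\int_\Omega\big(2|\nabla h|f^2+2h_-|f||V|-2h_-^2f^2\big)\le\tfrac12\int_\Omega\big(f^2+|V|^2\big).
\]
The last two displays give \eqref{eq:robin}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemm:core}]
We will fix a large constant $D$ and then a small constant $\eta<\eps/2$. Apply Lemma~\ref{lemm:spheres} in $\partial_-W$ to the closed $D$-neighborhood of the compact set $\{w\ge\eta\}$. Let $\Omega$ be the resulting domain, $S=\partial\Omega$, and $A$ the corresponding core. On $\Omega$ we have $w\ge\eta':=\eta e^{-C_1(D+\ell)}$. So $A\subset W_{\eta'}$, and $\delta=\eta'/10$ works by Lemma~\ref{lemm:thin}(c).

It remains to round off $A$ so that Lemma~\ref{lemm:cap} applies. Note that $w\le\eta$ within distance $D$ of $S$, and that $\Omega$ satisfies a uniform trace inequality $\int_Sf^2\le C\|f\|_{H^1(\Omega)}^2$.

\textbf{Step I}. \emph{The top face $\Omega_+=A\cap\partial_+W$ is positive.} The fibers identify the $D$-neighborhood of $S$ in $\Omega$ with a neighborhood $U$ of $\partial\Omega_+$ in $\Omega_+$. The two metrics differ by $O(\eta)$ in $C^2$. Choose $\chi_1^2+\chi_2^2=1$ on $\Omega_+$, with $\chi_1$ supported in $U$, $\chi_2=0$ near $\partial\Omega_+$, and $|\nabla\chi_i|\le C/D$. Apply \eqref{eq:robin} and the trace inequality to $\chi_1f$, and apply \eqref{eq:stable} to $\chi_2f$. For small $\eta$,
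\[
Q_{\Omega_+}(f)=\sum_{i=1,2}\Big(Q_{\Omega_+}(\chi_if)-8\int|\nabla\chi_i|^2f^2\Big)\ge\big(\tfrac14-CD^{-2}\big)\int f^2 .
\]
Fix $D$ so that the coefficient is positive.

\textbf{Step II}. \emph{Rounding the walls.} Fix a convex plane arc $c$ from $(0,0)$ to $(0,1)$ that joins the half-lines $(-\infty,0]\times\{0,1\}$ into a smooth curve. Choose it so that its curvature $\kappa$ is positive except at the endpoints, and monotone near them. Its unit tangent and outward normal are $t=(\cos\alpha,\sin\alpha)$ and $n=(\sin\alpha,-\cos\alpha)$, where $\alpha$ runs from $0$ to $\pi$.

Near the walls use coordinates $(y,s,r)$. Here $y\in S$, $s$ is the outward signed distance from $S$ in $\partial_-W$, and $r\in[0,w(y,s)]$ is arclength along the fibers. Put $z=(z_1,z_2)=(s/w,r/w)$, and replace the walls by $Z=z^{-1}(c)$. We obtain a smooth domain $A^\circ\cong A$ with boundary $\Omega\cup Z\cup\Omega_+$.

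Differentiate $wz=(s,r)$ and use $|\nabla^kw|\le C_kw$. Along $Z$ this gives
\[
w\,dz=(ds,dr)+O(w),\qquad w\nabla^2z=\nabla^2(s,r)-dw\otimes dz-dz\otimes dw+O(w)=O(1).
\]
In particular, the plane $\Pi=\ker dz$ is $O(w)$-close to $T_yS$. The second fundamental form of $Z$ is the restriction to $TZ=\ker(n\cdot dz)$ of
\[
\frac{\kappa\,(t\cdot dz)^2}{|n\cdot dz|}+B,\qquad B=\frac{n\cdot\nabla^2z}{|n\cdot dz|}=O(1).
\]
The first term vanishes on $\Pi$ and has trace $k=(1+O(w))\kappa/w$. For the second,
\[
\tr_\Pi B=H_S(y)\sin\alpha-b(y)\cos\alpha+O(w),\qquad b(y)=\tr_{T_yS}\nabla^2r=O(1).
\]

\textbf{Step III}. \emph{The domain $A^\circ$ is positive.} At a fixed point, the expression $\tr_{\ker(n\cdot dz)}B$ is uniformly Lipschitz in $\alpha$. For $\alpha=0$ or $\pi$ it is, up to sign, the mean curvature of the level set of $z_2$, which is the graph of a constant multiple $z_2w$ of $w$. That mean curvature is uniformly Lipschitz in $z_2$ and vanishes for $z_2=0$ and $z_2=1$. Hence
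\[
|\tr_{TZ}B|\le C\min(\alpha+z_2,\ \pi-\alpha+1-z_2)\le C\kappa .
\]
The last inequality holds because $\kappa$ is monotone near the endpoints of $c$. For small $\eta$ we get $H_Z=k+\tr_{TZ}B\ge0$. The rest of $\partial A^\circ$ is minimal and $R_g>0$, so $A^\circ$ is positive.

\textbf{Step IV}. \emph{The boundary $\partial A^\circ$ is positive.} By the Gauss equation,
\[
R_Z=2k\tr_\Pi B+O(1)=\frac{2\kappa}{w}\big(H_S\sin\alpha-b\cos\alpha\big)+O(1).
\]
Let $Z_y$ be the arc of $Z$ over $y\in S$. Up to factors $1+O(\eta)$, its length element is $w$ times that of $c$, and the volume element of $Z$ is the product of this with the area element of $S$. Integrating in $\alpha$ gives
\[
\int_{Z_y}R_Z=4H_S(y)+O(\eta),\qquad\int_{Z_y}|R_Z|\le C .
\]
For a function $f$ on $\partial A^\circ$, let $f_-$ and $f_+$ be its values at the bottom and top of $Z_y$. Since $(\osc_{Z_y}f)^2\le C\eta\int_{Z_y}|\nabla f|^2$, we obtain
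\[
\int_{Z_y}R_Zf^2\ge2H_S\,(f_-^2+f_+^2)-C\sqrt\eta\,\Big(f_-^2+\int_{Z_y}|\nabla f|^2\Big).
\]
Also $H_{\partial\Omega_+}=H_S+O(\eta)$. So, after integration over $S$, the first term on the right supplies the boundary terms of $Q_\Omega$ and $Q_{\Omega_+}$:
\[
Q_{\partial A^\circ}(f)\ge Q_\Omega(f)+Q_{\Omega_+}(f)+(8-C\sqrt\eta)\int_Z|\nabla f|^2-C\sqrt\eta\int_Sf^2 .
\]
For small $\eta$, the last term is absorbed by \eqref{eq:robin} and the trace inequality. By Step~I, $\partial A^\circ$ is positive. Lemma~\ref{lemm:cap} now shows that $\widehat A$ is PSC.
\end{proof}

\begin{thebibliography}{BLM}

\bibitem[AB]{AB} K. Akutagawa and B. Botvinnik, \emph{Manifolds of positive scalar curvature and conformal cobordism theory}, Math. Ann. \textbf{324} (2002).

\bibitem[BLM]{BLM} R. H. Bamler, C. Li and C. Mantoulidis, \emph{Decomposing 4-manifolds with positive scalar curvature}, arXiv:2206.09335.

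\bibitem[Ban]{Ban} V. Bangert, \emph{On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{6} (1989).

\bibitem[CL1]{CL1} O. Chodosh and C. Li, \emph{Stable minimal hypersurfaces in $\RR^4$}, Acta Math. \textbf{233} (2024); arXiv:2108.11462.

\bibitem[CL2]{CL2} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. \textbf{199} (2024).

\bibitem[Dip]{Dip} P. Dippolito, \emph{Codimension one foliations of closed manifolds}, Ann. of Math. \textbf{107} (1978).

\bibitem[FCS]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980).

\bibitem[Gab]{Gab} D. Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).

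\bibitem[Gaj]{Gaj} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. \textbf{5} (1987).

\bibitem[Gro]{Gro} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980).

\bibitem[Kaz]{Kaz} D. Kazaras, \emph{Desingularizing positive scalar curvature 4-manifolds}, arXiv:1905.05306.

\bibitem[LP]{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972).

\bibitem[Mag]{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem[Mar]{Mar} F. C. Marques, \emph{Deforming three-manifolds with positive scalar curvature}, Ann. of Math. \textbf{176} (2012).

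\bibitem[McC]{McC} D. McCullough, \emph{Isometries of elliptic 3-manifolds}, J. London Math. Soc. \textbf{65} (2002).

\bibitem[Per]{Per} G. Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem[RS]{RS} P. H. Rabinowitz and E. Stredulinsky, \emph{On some results of Moser and of Bangert}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004).

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. \textbf{28} (1979).

\bibitem[Tam]{Tam} I. Tamanini, \emph{Boundaries of Caccioppoli sets with H\"older-continuous normal vector}, J. Reine Angew. Math. \textbf{334} (1982).

\end{thebibliography}

\end{document}
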